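\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Nematic order for freely rotating hard particles\\
with a broad distribution of sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that excluded volume alone can break the continuous rotational
symmetry of a gas. Our first model is Onsager's gas of thin, freely rotating
hard rods in $\R^3$, mixed with a trace of rigid pairs of parallel needles
whose separation follows a power law. Wherever Onsager's theory predicts a
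nematic phase, we construct a continuum of Gibbs states whose orientational
distributions are close to the predicted ones. Our second model has only convex
particles: hard rectangles of unit area in $\R^4$. The proofs coarse grain the
gas on the scale of the particles, and then on every larger scale. They need
the particle sizes to be unbounded, so the case of identical rods stays open.
\end{abstract}

\section{Introduction}\label{s1}

Onsager \cite{O} explained the nematic phase by a competition between two
entropies. Long hard rods lose orientational entropy when they align, but they
gain free volume, and above a certain concentration the gain wins. His rods
rotate freely, so the states he describes break a continuous symmetry.

The rigorous results on this mechanism concern particles with finitely many
orientations. Disertori and Giuliani \cite{DG} treated long rods on
$\mathbb Z^2$. They observed that a tile as large as a rod contains very many
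rods, although each rod feels few others. The tile then behaves as a spin at
very low temperature, and a contour expansion orders the spins. When the rods
rotate freely, the spins can turn gradually and there are no contours. Proving
that hard particles break a continuous rotational symmetry is an old problem;
it closes the recent list of open questions in \cite{He}.

Here we prove it for two Euclidean invariant gases whose only interaction is
that particles may not intersect. The first consists of Onsager's rods in
$\R^3$ and a small amount of a second species, made of two parallel needles held
at a fixed separation. The activity of this species can be as small as we like
if the rods are thin enough. We find infinite volume Gibbs states that are
close to Onsager's solution throughout his nematic region. The particles of the
second species are disconnected, and our second gas shows that this is not
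essential: it consists of convex sets in $\R^4$. As far as we know, these are
the first hard particle systems for which a breaking of continuous rotational
symmetry has been proved.

Like \cite{DG}, we coarse grain on the scale of the rods. In place of the contour expansion we
use one inequality for each scale $\ell$, obtained by cutting the gas into tiles
of side $\ell$ and regluing tiles that have nearly the same spin. A suitable
integral of these inequalities over $\ell$ shows that little order is lost at
large distances.

The results have a clear limitation. In both models every particle is bounded
and the excluded volumes are uniformly bounded, but the distribution of the
diameters has a heavy tail, and the proofs use it. We do not prove long range
order for identical rods, or for any system of finite range.

\medskip
{\it Previous results.}
For finitely many orientations, order due to excluded volume was proved in
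\cite{Ru,BKL,IVZ,DG,DGJ,He,HP}. For continuous orientations, nematic order is
known in reflection positive lattice models with attractive forces \cite{AZ},
and in mean field or Kac limits \cite{BG,EG}. Freely rotating hard particles
have no known reflection positivity.

Slowly decaying attractions are a classical source of order
\cite{Dy,KP,FILS}. Israel \cite{Is} obtained symmetry breaking by convexity
arguments in large spaces of interactions, and the iteration in Section
\ref{s8} is a constructive relative of his argument. In our setting the
interaction cannot be chosen freely, since it has to come from the shapes of
rigid bodies.

We borrow three ideas. An ideal depletant can be integrated out exactly
\cite{AO}, and needles of zero thickness are such a depletant \cite{BF}. Lemma
\ref{l2} follows the treatment of the van der Waals limit in \cite{LP,GP}, with
the use of Jensen's inequality found in \cite{LMP}. Lemma \ref{l1} is an analog
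of the continuity of free energies in the cut norm \cite{BCLSV}.

\medskip
{\it Summary.}
Section \ref{s2} describes the rod model and outlines the argument. Section
\ref{s3} gives the definitions and the two theorems. Section \ref{s4} derives
Onsager's functional from the partition function. Section \ref{s5} proves the
inequality at one scale, and Section \ref{s6} integrates it over the scales.
Section \ref{s7} completes the proof for rods, and Section \ref{s8} treats the
convex particles.

\section{The model}\label{s2}

A {\it needle} is a segment of length $L\ge1$ in $\R^3$, with center $x$ and
direction $u\in S^2$. A {\it rod} is the set of points within distance
$L^{-2}/2$ of a needle. The aspect ratio of a rod is thus of order $L^3$, and the
excluded volume of two rods tends to $2|u\times u'|$ as $L\to\infty$. A
{\it twin} is the union of two parallel needles, centered at $x$ and $x+y$.
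Rods have activity $\zeta$ and twins have activity $\theta$. The separation $y$
is weighted by a radial probability density $J$, proportional to $|y|^{-3-s}$
for $|y|\ge2R$. All directions have the same weight, and no two particles may
intersect.

\medskip
{\bf Main result.} {\it Suppose that Onsager's theory predicts a nematic phase
at activity $\zeta$, and let $0<s\le1/4$. If $\theta$ is small, then $L$ is large
and then $R$ is large, the gas has uncountably many translation invariant Gibbs
states. They are rotations of each other, and in each of them the directions of
the rods are distributed almost as Onsager predicts.}

\medskip
{\bf Sketch of the proof.} Two needles in $\R^3$ almost never meet, so the twins
can be integrated out. Let $f(x,u)=1$ if the needle $(x,u)$ meets no rod, and
$f(x,u)=0$ otherwise. The rods acquire the weight $e^{\theta G}$, where $G$ is
the volume available to a twin. It is a positive quadratic form in $f$.

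The spin of a tile is the average of $f$ over the tile, a function of $u$. A tile
of side comparable to $L$ contains a number of rods of order $L^3$, and its free
energy is given by Onsager's functional. A comparison of pressures then shows
that the spins are anisotropic on the scale $R$.

It remains to exclude that they turn slowly on larger scales. Cut the gas into
tiles of side $\ell$ and reassemble it from tiles that all have nearly the same
spin. The rods lose a free energy of order $1/\ell$ per unit volume. The twins
longer than $\ell$, whose activity is of order $\ell^{-s}$, gain free volume if
the spins were disordered. The shorter twins lose some free volume at the cuts.
The gain and the second loss have the same order, and we cannot compare them at
a single scale. After integration over $\log\ell$ they can be computed, and for
$s\le 1/4$ the gain is the larger.

\section{Main results}\label{s3}

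{\bf Definitions.} A hard particle gas in $\R^d$ is given by a finite measure
space $(X,da)$ of marks, a compact set $B_a\subset\R^d$ for each mark, and a
bounded activity $z(a)\ge0$. The particle $(x,a)$ occupies $x+B_a$. The activity
of a set of particles is its measure under $z(a)\,dx\,da$. A law on
configurations without overlaps is a {\it Gibbs measure} if the following holds
for every set $A$ of finite activity. Given the particles outside $A$, those in
$A$ form a Poisson process of intensity $z$, conditioned on creating no overlap.
On a torus $\Lambda$, two different particles overlap if their periodic
extensions intersect.

In our models, the set of particles that meet a given one has uniformly bounded
activity. We use two standard consequences \cite{Ge,Pr,Ja}.
\begin{itemize}
\item[(G1)] Consider Gibbs measures on tori with diverging sides, or translation
invariant Gibbs measures on $\R^d$, whose activities converge uniformly. A
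subsequence converges, on all bounded local observables, to a translation
invariant Gibbs measure for the limiting activity. The one-particle densities
are bounded by the activities and converge weakly.
\item[(G2)] Almost every ergodic component of a translation invariant Gibbs
measure is a Gibbs measure.
\end{itemize}

Let $du$ be the uniform probability on $S^2$. We write $\scal\cdot\cdot$ and
$\|\cdot\|$ for the scalar product and the norm of $L^2$, and $\|\cdot\|$ also
for operator norms. Let $\varphi_r$ be the uniform probability density on the
ball of radius $r$, and put
\begin{equation}\label{eJ}
\sigma(dr)=sR^sr^{-s-1}\,1_{r\ge R}\,dr,\qquad
J=\int\sigma(dr)\,\varphi_r*\varphi_r .
\end{equation}
By scaling, $J(y)=c_sR^s|y|^{-3-s}$ for $|y|\ge2R$. The rods have intensity
$\zeta\,dx\,du$ and the twins $\theta J(y)\,dx\,dy\,du$. For a translation
invariant measure $\mu$, let $\rho_\mu(u)\,dx\,du$ be the mean number of rods in
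$dx\,du$.

The entropy of a density $\eta\ge0$ at activity $z$ is
$H_z(\eta)=\int\eta\,(1-\log(\eta/z))$. Onsager's functional is
\begin{equation}\label{eO}
\OO(\rho)=H_\zeta(\rho)-\scal{\rho}{W\rho},\qquad
W\rho(u)=\int|u\times u'|\,\rho(u')\,du' .
\end{equation}
Let $\MM$ be the set of its maximizers. Onsager's theory predicts a nematic phase
when $\MM$ contains no constant function. This is the case at least for
$\zeta>16e^8/\pi$; see Section \ref{s7}.

\begin{theor}\label{t1}
Let $\zeta>0$, $\delta>0$ and $0<s\le1/4$. Let $\theta>0$ be small enough, $L$
large enough depending on $\theta$, and $R$ large enough depending on $\theta$
and $L$. Then the gas of rods and twins has a translation invariant, ergodic Gibbs
measure $\mu$ with
\begin{equation}\label{eclose}
\min_{\rho_*\in\MM}\|\rho_\mu-\rho_*\|_1\le\delta .
\end{equation}
If $\MM$ contains no constant and $\delta$ is small, then $\rho_\mu$ is not
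constant, and the rotations of $\mu$ give uncountably many distinct Gibbs
measures. If $\MM$ consists of one constant, then \eqref{eclose} holds for every
translation invariant Gibbs measure.
\end{theor}

The last statement shows that it is the rods that produce the order. The twins
hold its direction fixed over long distances.

For the second theorem, a mark is a pair $(j,F)$, with $j\ge0$ an integer and
$F\in SO(4)$. The particle $(x,j,F)$ is the rectangle of unit area
\[
\{x+tL_j\,Fe_1+t'L_j^{-1}Fe_2:\ |t|,|t'|\le1/2\}\subset\R^4 .
\]
Species $j$ has intensity $z_j\,dx\,dF$, where $dF$ is the Haar probability. This
is the four-dimensional counterpart of a gas of hard needles in the plane.

\begin{theor}\label{t2}
Let $\zeta$ be large enough, $z_0=\zeta$, and $z_j=2^{-j}/(16\zeta)$ for $j\ge1$.
There are lengths $L_0<L_1<\cdots$ for which the gas of hard rectangles has a
translation invariant Gibbs measure in which the planes of the rectangles are not
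uniformly distributed. Its rotations give uncountably many distinct Gibbs
measures.
\end{theor}

If all the activities are multiplied by a small enough constant, each gas has a
unique Gibbs measure \cite{Ja}, which is then rotation invariant. So both gases
have a phase transition.

\section{The Onsager limit}\label{s4}

We first allow soft repulsions. Let $K(p,p')\in[0,1]$ be a symmetric function of
two particles; for hard particles it is the indicator of an overlap. In a cube
or a torus $\Lambda$, put
\[
Z_\Lambda(K,z)=\sum_{n\ge0}\frac1{n!}\int_{(\Lambda\times X)^n}
\prod_iz(a_i)\prod_{i<j}\bigl(1-K(p_i,p_j)\bigr)\,dp_1\cdots dp_n .
\]
We regard $K$ as an integral operator on $L^2(\Lambda\times X)$. Throughout this
section $0\le z\le\bar z$.

\begin{lemma}\label{l1}
For any two such kernels,
\[
|\log Z_\Lambda(K,z)-\log Z_\Lambda(K',z)|\le\frac{\bar z^2}2
\min\Bigl\{|X|\,|\Lambda|\,\|K-K'\|,\ \iint|K-K'|\Bigr\}.
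\]
\end{lemma}

{\bf Proof.} Let $K_t=K+t(K'-K)$, and let $\E_t$ be the corresponding Gibbs
expectation. Differentiating the product over pairs gives
\[
\frac d{dt}\log Z_\Lambda(K_t,z)=-\frac12\,\E_t\scal{\lambda}{(K'-K)\lambda},
\qquad \lambda(p)=z(a)\prod_i\bigl(1-K_t(p,p_i)\bigr).
\]
The random function $\lambda$ lies between $0$ and $\bar z$, and both bounds
follow.\qed

Suppose that $K$ is translation invariant and of finite range. By the second
bound, deleting the interaction between cubes of side $\ell$ changes $\log Z$ by
$O(1/\ell)$ per unit volume. So the pressure $P(z)$ exists, is the same for cubes
and tori, and satisfies
\begin{equation}\label{esurf}
\bigl|\log Z_Q(K,z)-|Q|P(z)\bigr|\le C|Q|/\ell
\end{equation}
for a cube $Q$ of side $\ell$, uniformly in $z$. For any $K$, the derivative of
$\log Z_\Lambda$ in $z(p)$ lies in $[0,1]$. Hence $P$ is increasing in $z$ and
\begin{equation}\label{elip}
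|P(z)-P(z')|\le\|z-z'\|_1 ,
\end{equation}
and the same holds for $|\Lambda|^{-1}\log Z_\Lambda$. Both are convex in $\log z$.

Now let $X$ be the disjoint union of two compact metric spaces, the {\it short}
marks $X_s$ (possibly none) and the {\it long} marks $X_l$. A long mark has an axis
$u(a)\in S^{d-1}$, which is continuous in $a$ and uniformly distributed under $da$.
For short marks put $u(a)=0$. Define
\[
T_L\eta(x,a)=\int_{-1/2}^{1/2}\eta\bigl(x+tLu(a),a\bigr)\,dt .
\]
Let $\Sigma(a,a')\ge0$ be continuous, symmetric, and zero when both marks are
short. It acts as an integral operator in the mark. Let $K_s$ be a translation
invariant kernel of finite range between short particles, with pressure $P_s$.

\begin{lemma}\label{l2}
For each $L$, let $K_L$ be translation invariant, of finite range, and equal to
$K_s$ on pairs of short particles. Suppose that
\begin{equation}\label{ehyp}
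\|K_L-K_s-T_L\Sigma T_L\|\to0\qquad\text{as }L\to\infty
\end{equation}
on $L^2(\R^d\times X)$. Then the pressure of $K_L$ converges, uniformly in $z$, to
\begin{equation}\label{evar}
\max_{\eta\ge0\text{ on }X_l}\Bigl[P_s\bigl(ze^{-\Sigma\eta}\bigr)+H_z(\eta)
-\tfrac12\scal\eta{\Sigma\eta}\Bigr].
\end{equation}
\end{lemma}

\noindent{\bf Remark.} Replacing $\eta$ by $\min(\eta,z)$ does not decrease any of
the three terms, so we may assume $\eta\le z$. The maximum is attained, since this
set is weakly compact, $H_z$ is weakly upper semicontinuous on it, and $\Sigma$ is
compact.

\medskip
{\bf Proof.} Fix $\varepsilon>0$. Below, $C$ does not depend on $\varepsilon$, and
$o(1)$ refers to $L\to\infty$ at fixed $\varepsilon$. Both are uniform in $z$ and
in large $\Lambda$.

{\it Step 1: smoothing.} The norm of a translation invariant operator is the
supremum over $k$ of the norm of its Fourier transform, an operator on $L^2(X)$.
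Periodization does not increase it. With $\sinc t=\sin t/t$, the transform of
$T_1\Sigma T_1$ has the kernel
\[
\sinc\bigl(k\cdot u(a)/2\bigr)\,\Sigma(a,a')\,\sinc\bigl(k\cdot u(a')/2\bigr).
\]
Where $\Sigma\ne0$, one of the two marks is long. So the Hilbert--Schmidt norm of
this kernel tends to zero as $|k|\to\infty$. Therefore, if $\psi$ is a smooth even
probability density with small enough support, the kernel
\[
U(x,a;x',a')=\Sigma(a,a')\iint_{|t|,|t'|\le1/2}
\psi\bigl(x-x'+tu(a)+t'u(a')\bigr)\,dt\,dt'
\]
satisfies $\|U-T_1\Sigma T_1\|\le\varepsilon$. It is nonnegative, uniformly
continuous and of finite range.

Cut $\R^d$ into small cubes, and cut $X_s$ and $X_l$ into finitely many small sets.
A {\it cell} is the product of a cube and one of these sets. Replace $U$ by its
infimum on each pair of cells. By Schur's test this changes $U$ by at most
$\varepsilon$ in norm, if the cells are small. Now dilate space by $L$ and divide
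the kernel by $L^d$. Call the dilated cubes {\it tiles} and the new kernel $U_L$.
On a large torus $\Lambda$ paved by tiles,
\[
\|U_L-T_L\Sigma T_L\|\le2\varepsilon,\qquad 0\le U_L\le O(L^{-d}).
\]
Define $K'=1-e^{-U_L}$ on pairs that include a long particle. On pairs of short
particles, let $K'=K_s$ inside a tile and $K'=0$ between different tiles. The two
bounds of Lemma \ref{l1}, applied one after the other, give
\[
|\log Z_\Lambda(K_L,z)-\log Z_\Lambda(K',z)|\le(C\varepsilon+o(1))|\Lambda| .
\]

{\it Step 2: counting.} Let $n_c$ be the number of particles in a cell $c$ of long
marks, and let $z_c=\int_cz$. Define the profile $\eta=n_cz/z_c$ on $c$, with
$\eta=0$ if $z_c=0$. Then
\[
Z_\Lambda(K',z)=\sum_{(n_c)}\ \prod_c\frac{z_c^{n_c}}{n_c!}\;
e^{-\frac12\scal\eta{U_L\eta}+\frac12\sum_cU_L(c,c)n_c}
\prod_{\text{tiles }Q}Z_Q\bigl(K_s,ze^{-U_L\eta}\bigr).
\]
Raising $n_c$ by one multiplies a term by at most $z_c/(n_c+1)$. So the sum is at
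most $\prod_c(2z_c+2)$ times the largest term with all $n_c\le2z_c$. There are
$O(|\Lambda|L^{-d})$ cells and $z_c=O(L^d)$, so this factor is $e^{o(1)|\Lambda|}$.
Stirling's formula and \eqref{esurf} now show that $\log Z_\Lambda(K',z)$ equals,
up to $o(1)|\Lambda|$, the maximum over these profiles $\eta\le2z$ of
\begin{equation}\label{eF}
\int_\Lambda\Bigl[P_s\bigl(ze^{-U_L\eta(x,\cdot)}\bigr)+H_z\bigl(\eta(x,\cdot)\bigr)
\Bigr]dx-\tfrac12\scal\eta{U_L\eta}.
\end{equation}

{\it Step 3: the best profile is constant in space.} By \eqref{elip}, replacing
$U_L$ by $T_L\Sigma T_L$ changes \eqref{eF} by at most $C\varepsilon|\Lambda|$, for
every $0\le\eta\le2z$. After this replacement, the first and the last term are the
integrals over $x$ of the corresponding terms of \eqref{evar}, evaluated at
$m(x,\cdot)$, where $m=T_L\eta$. By concavity,
$\int H_z(\eta)\,dx\le\int H_z(m)\,dx$. This proves the upper bound.

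For the lower bound, let $\eta^0\le z$ be a maximizer of \eqref{evar}, viewed as a
profile constant in $x$. Take $n_c=\lfloor\int_c\eta^0\rfloor$. Then
$U_L\eta=U_L\eta^0+o(1)$ uniformly. Among the densities of a given mass on $c$, the
one proportional to $z$ has the largest entropy, and the rounding costs
$O(\log L)$ per cell. So \eqref{eF} at $\eta$ is at least its value at $\eta^0$
minus $o(1)|\Lambda|$. Finally, $T_L\eta^0=\eta^0$. Since $\varepsilon$ was
arbitrary, the lemma follows.\qed

{\bf Rods and single needles.} For a configuration of rods, let $f(x,u)$ be the
indicator that the needle $(x,u)$ meets no rod. We regard $f(x)=f(x,\cdot)$ as an
element of $L^2(S^2)$. Let $Z_\Lambda[Y]$ be the partition function of the rods
alone, at activity $\zeta$, with the extra weight $e^Y$. For measurable functions
$|h|\le1$ and $0\le\xi\le2$ on $S^2$, put
\[
Y_{h,\xi}=\sum_{\text{rods }i}h(u_i)+\int_\Lambda\scal\xi{f(x)}\,dx .
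\]
Then $Z_\Lambda[Y_{h,\xi}]$ is the partition function of rods with activity
$\zeta e^h$ and single needles with activity $\xi$.

We apply Lemma \ref{l2} to this mixture, with no short marks. Two particles overlap
when their axes are within a distance $D$. Here $D=L^{-2}$ for two rods,
$D=L^{-2}/2$ for a rod and a needle, and $D=0$ for two needles. The excluded region
is the $D$-neighborhood of a parallelogram. Up to a set of volume $O(L^{-3})$, it
is a slab of thickness $2D$, with unit normal $n$ and Fourier transform
\[
2DL^2|u\times u'|\,\sinc(Lk\cdot u/2)\,\sinc(Lk\cdot u'/2)\,\sinc(Dk\cdot n).
\]
The last factor is $1+O(D|k|)$. The product of the others has Hilbert--Schmidt norm
at most $C/(1+L|k|)$. So \eqref{ehyp} holds with $\Sigma=2DL^2|u\times u'|$. The
maximum over the density of needles is explicit. Writing $f_\rho=e^{-W\rho}$, we get
\begin{equation}\label{eons}
\Bigl|\lim_{\Lambda}\frac{\log Z_\Lambda[Y_{h,\xi}]}{|\Lambda|}-p(h,\xi)\Bigr|
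\le\varepsilon_L,\qquad
p(h,\xi)=\max_\rho\bigl[\OO(\rho)+\scal h\rho+\scal\xi{f_\rho}\bigr],
\end{equation}
where $\varepsilon_L>0$ depends only on $L$ and $\zeta$, and $\varepsilon_L\to0$ as
$L\to\infty$.

\section{Regluing the tiles}\label{s5}

In this section and the next, $\zeta$, $L$ and $0<\theta\le1$ are fixed. The
constants $C$ may depend on $\zeta$ and $L$, but not on $R$, $\ell$ or $\Lambda$.

Integrating out the twins on a torus $\Lambda$ gives the rods the weight
$e^{\theta G}$, where
\begin{equation}\label{eG}
G=\int_\Lambda dx\int_{\R^3}dy\,J(y)\scal{f(x)}{f(x+y)}
=\int\sigma(dr)\int_\Lambda\|\varphi_r*f(x)\|^2\,dx .
\end{equation}
Pave $\Lambda$ by tiles $Q$ of side $\ell$. The {\it spin} $f_Q\in L^2(S^2)$ is the
average of $f$ over $Q$. Let $Q_r$ be the concentric cube of side $\ell-2r$, empty
if $2r\ge\ell$. Define
\[
G_Q=|Q|\,\|f_Q\|^2+\int\sigma(dr)\min_{g\in L^2(S^2)}\int_{Q_r}
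\|\varphi_r*f(x)-g\|^2\,dx,\qquad G_\ell=\sum_QG_Q .
\]
Note that $G_Q$ depends only on the restriction of $f$ to $Q$.

\begin{lemma}\label{l3}
If $\ell>4L$, then
$\log Z_\Lambda[\theta G_\ell]\le\log Z_\Lambda[\theta G]+C|\Lambda|/\ell$.
\end{lemma}

{\bf Proof.} Remove the rods centered within distance $2L$ of a face of a tile.
Their total activity is at most $C|\Lambda|/\ell$. Their removal changes $f$ only
within distance $4L$ of the faces. Since $0\le f\le1$, it changes $G_\ell$ by at
most $C|\Lambda|/\ell$. The remaining rods of different tiles do not interact, and
$f$ on $Q$ depends only on the rods of $Q$. With $n=|\Lambda|/\ell^3$, this gives
\[
Z_\Lambda[\theta G_\ell]\le e^{C|\Lambda|/\ell}\,(Z^\circ)^n .
\]
Here $Z^\circ$ is the partition function of the remaining rods in one tile, with
the weight $e^{\theta G_Q}$.

The spin of such a tile is a Lipschitz function of $u$, with a constant $C$. Indeed,
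the tile contains at most $C|Q|$ rods, because they are disjoint. The centers of the
needles of direction $u$ that meet a given rod form a convex set of diameter at most
$3L$. When $u$ is changed to $u'$, this set moves by at most $L|u-u'|$ in Hausdorff
distance. So the symmetric difference has volume at most $C|u-u'|$.

Round the values of $f_Q$ to multiples of $\ell^{-1/2}/2$ at the points of a fine
enough net of $C\ell$ points in $S^2$. This splits the configurations of a tile into
$N$ classes, with $\log N\le C\ell\log\ell\le C\ell^2$. Two spins in the same class
differ by at most $\ell^{-1/2}$. One class has weight at least $Z^\circ/N$.

Suppose that every tile is in this class, and let $f_\Lambda$ be the average of $f$
over $\Lambda$. Then $\|f_Q-f_\Lambda\|^2\le1/\ell$ for all $Q$, and so
\[
\sum_Q|Q|\,\|f_Q\|^2=|\Lambda|\,\|f_\Lambda\|^2+\sum_Q|Q|\,\|f_Q-f_\Lambda\|^2
\le|\Lambda|\,\|f_\Lambda\|^2+|\Lambda|/\ell .
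\]
Restricting the integral below to the cubes $Q_r$, we get
\[
G=|\Lambda|\,\|f_\Lambda\|^2+\int\sigma(dr)\int_\Lambda\|\varphi_r*f-f_\Lambda\|^2
\ge G_\ell-|\Lambda|/\ell .
\]
Hence $Z_\Lambda[\theta G]\ge e^{-|\Lambda|/\ell}(Z^\circ/N)^n$. Since
$n\log N\le C|\Lambda|/\ell$, the lemma follows.\qed

By (G1), the Gibbs measures on the tori of side $n!$ have a limit point $\nu$.
Define its spectral measure $S$ by
\[
\E_\nu\scal{f(0)}{f(y)}=\int e^{ik\cdot y}\,S(dk).
\]
It is positive and has mass at most one. By dominated convergence in \eqref{eG}, the
mean of $G/|\Lambda|$ converges to $\int\hat J\,dS$ along the subsequence.

Let $\chi(q)=\prod_{i}\sinc(q_i/2)$ and $b=\hat\varphi_1$. These are the Fourier
transforms of the uniform laws on the unit cube and on the unit ball. Then
$\hat J(k)=\int\sigma(dr)\,b(rk)^2$. With $a=(1-2r/\ell)_+$,
\[
\frac{\E_\nu G_Q}{|Q|}=\int S(dk)\int\sigma(dr)
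\Bigl[\chi(\ell k)^2+a^3\,b(rk)^2\bigl(1-\chi(a\ell k)^2\bigr)\Bigr].
\]
By Jensen's inequality and Lemma \ref{l3}, the mean of $\theta(G_\ell-G)$ on the torus
is at most $C|\Lambda|/\ell$. Pass to the limit and use $b^2\chi^2\le\chi^2$. The
result is
\begin{equation}\label{escale}
\int S(dk)\int\sigma(dr)\,w(\ell k,r/\ell)\le\frac C{\theta\ell},
\end{equation}
where
\begin{equation}\label{ew}
w(q,t)=(1-a^3)\bigl[\chi(q)^2-b(tq)^2\bigr]+a^3\bigl[\chi(q)^2-\chi(aq)^2\bigr],
\qquad a=(1-2t)_+ .
\end{equation}
Every rational $\ell$ divides $n!$ for large $n$, and both sides of \eqref{escale} are
continuous in $\ell$. So \eqref{escale} holds for all real $\ell>4L$.

\section{Summing over the scales}\label{s6}

The next lemma says that the order seen by the twins is almost entirely long range
order.

\begin{lemma}\label{l4}
Let $0<s\le1/4$. Then $\int_{k\ne0}\hat J\,dS\to0$ as $R\to\infty$, for any choice of
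the limit points $\nu$.
\end{lemma}

{\bf Proof.} {\it Step 1: an integral of $w$.} We show that, for every unit vector $e$,
\begin{equation}\label{ekappa}
\kappa(e):=\int_0^\infty st^{-s-1}\int_0^\infty w(\lambda e,t)\,\frac{d\lambda}\lambda\,dt
\ge\frac14 .
\end{equation}
The functions $\chi$ and $b$ equal $1$ at the origin, have bounded gradients, and are
$O(1/|q|)$ at infinity. In particular, for $t\le1/4$ the second bracket in \eqref{ew}
is at most $C\min(t|q|,t,|q|^{-2})$ in absolute value. Together with $1-a^3\le6t$,
these facts give
\begin{equation}\label{edom}
\int_0^\infty\sup_e|w(\lambda e,t)|\,\frac{d\lambda}\lambda\le C\min(t,1)\,(1+|\log t|).
\end{equation}
So the integral in \eqref{ekappa} converges absolutely. By Frullani's formula,
\[
\int_0^\infty w(\lambda e,t)\,\frac{d\lambda}\lambda=(1-a^3)\bigl(\log t+c(e)\bigr)+a^3\log a,
\qquad c(e)=\int_0^\infty\bigl(\chi(\lambda e)^2-b(\lambda e)^2\bigr)\frac{d\lambda}\lambda .
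\]
Let $A$ be the $e$-component of the difference of two independent uniform points in the
unit cube, and define $B$ in the same way for the unit ball. Then
$\chi(\lambda e)^2=\E\cos\lambda A$ and $b(\lambda e)^2=\E\cos\lambda B$. Inserting
$e^{-\varepsilon\lambda}$, integrating and letting $\varepsilon\to0$ gives
$c(e)=\E\log|B|-\E\log|A|$. Now $\E A^2=1/6$. The density of $B$ is at most
$\int_{-1}^1[\frac34(1-x^2)]^2dx=3/5$. Hence
\[
c(e)\ge\bigl(\log\tfrac56-1\bigr)+\tfrac12\log6>-\tfrac13 .
\]
The inner integral in \eqref{ekappa} is therefore at least $\log t-1/3$ for $t\ge1/2$.
For $t<1/2$ it is at least $-t\,(6\log(1/t)+4)$, because $a^3\log a\ge a-1=-2t$.
Integrating over $t$,
\[
\kappa(e)\ge2^s\Bigl[\frac1s-\log2-\frac13-\frac s{2(1-s)}
\Bigl(6\log2+4+\frac6{1-s}\Bigr)\Bigr].
\]
The bracket decreases in $s$ and equals $0.280\ldots$ at $s=1/4$. This proves
\eqref{ekappa}.

{\it Step 2: two inequalities.} Let $S_R$ be the image of $S$, restricted to $k\ne0$,
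under $k\mapsto q=Rk$. Write $\hat J(k)=j(Rk)$. The function $j$ does not depend on $R$.
It is continuous, vanishes at infinity, and satisfies $0\le j(q)<1$ for $q\neq0$. Since
$w(0,t)=0$, the atom of $S$ at the origin does not contribute to \eqref{escale}.

First take $\ell=\sqrt R$ in \eqref{escale}, with $R$ large. Then $a=0$ on the support of
$\sigma$, and
\begin{equation}\label{eone}
\int\bigl[\chi(q/\sqrt R)^2-j(q)\bigr]S_R(dq)\le\frac C{\theta\sqrt R}.
\end{equation}
Next multiply \eqref{escale} by $(\ell/R)^s\,d\ell/\ell$ and integrate over $\ell\ge R$.
Substitute $r=t\ell$ and $\lambda=\ell|k|$; Fubini's theorem applies by \eqref{edom}. We get
\begin{equation}\label{etwo}
\int\Psi\,dS_R\le\frac C{\theta R},\qquad
\Psi(q)=\int_0^\infty st^{-s-1}\int_{|q|\max(1,1/t)}^\infty
w\Bigl(\lambda\frac q{|q|},t\Bigr)\frac{d\lambda}\lambda\,dt .
\end{equation}
By \eqref{ekappa}, \eqref{edom} and dominated convergence, $\Psi$ is bounded, tends to
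zero at infinity, and satisfies $\liminf_{q\to0}\Psi(q)\ge1/4$.

{\it Step 3: the limit.} Let $S_\infty$ be a weak limit point of $S_R$ on the compact
space $\R^3\cup\{\infty\}$. Since $\chi(q/\sqrt R)^2\ge0$ tends to $1$ locally uniformly,
\eqref{eone} gives $\int_{\R^3}(1-j)\,dS_\infty\le0$. So $S_\infty$ is carried by the two
points $0$ and $\infty$. Then \eqref{etwo} gives $\frac14S_\infty(\{0\})\le0$. Every limit
point is thus carried by $\infty$, and $\int j\,dS_R\to0$.\qed

\section{Existence of nematic order}\label{s7}

We now prove Theorem \ref{t1}.

\medskip
{\bf The maximizers.} A maximizer $\rho$ in \eqref{eons} satisfies the Euler--Lagrange
equation
\begin{equation}\label{eEL}
\rho=\zeta\exp\bigl(h-2W\rho-W(\xi f_\rho)\bigr).
\end{equation}
In particular $\rho_*=\zeta f_{\rho_*}^2$ for $\rho_*\in\MM$. Let $h,\xi\to0$ uniformly.
The maximizers stay bounded, and their weak limit points lie in $\MM$ because $\OO$ is
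weakly upper semicontinuous. The kernel of $W$ is continuous, so \eqref{eEL} turns weak
convergence into uniform convergence. Thus $\MM$ is compact in $C(S^2)$. Moreover, there is
a function $\omega(t)$, tending to zero with $t$, such that every maximizer in \eqref{eons}
with $|h|,\xi\le t$ is within uniform distance $\omega(t)$ of $\MM$.

A constant maximizer $c$ of $\OO$ would satisfy $ce^{\pi c/2}=\zeta$, since $W1=\pi/4$. On
spherical harmonics of degree two, $W$ has the eigenvalue $-\pi/32$. So the second variation
of $\OO$ at $c$ has a positive direction if $c>16/\pi$. This is the familiar instability of
the isotropic solution \cite{KR}. It shows that $\MM$ contains no constant for
$\zeta>16e^8/\pi$.

\medskip
{\bf A state with a large free volume.} Let $M=\max_{\rho_*\in\MM}\|f_{\rho_*}\|^2$, and let
$\xi=f_{\rho_*}$ attain it. From $\|\varphi_r*f-\xi\|^2\ge0$ we get
\[
G\ge2\int_\Lambda\scal\xi{f(x)}\,dx-M|\Lambda| .
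\]
Also $p(0,2\theta\xi)\ge p(0,0)+2\theta M$. By Jensen's inequality, the mean of $\theta G$ on
the torus is at least $\log Z_\Lambda[\theta G]-\log Z_\Lambda[0]$. So \eqref{eons} gives
\[
\int\hat J\,dS\ge M-2\varepsilon_L/\theta
\]
for every $R$. By Lemma \ref{l4}, $S(\{0\})\ge M-3\varepsilon_L/\theta$ for large $R$.

For a translation invariant measure $\mu$, put $f_\mu=\E_\mu f(0)$. By the mean ergodic
theorem, $S(\{0\})$ is the average of $\|f_\mu\|^2$ over the ergodic components $\mu$ of
$\nu$. By (G2), there is an ergodic Gibbs measure $\mu$ with
\begin{equation}\label{elarge}
\|f_\mu\|^2\ge M-3\varepsilon_L/\theta .
\end{equation}

\medskip
{\bf Comparison with the pure rod gas.} Every translation invariant Gibbs measure $\mu$
satisfies
\begin{equation}\label{ecomp}
\scal h{\rho_\mu}+\scal\xi{f_\mu}\le p(h,\xi)-p(0,0)+2\theta+2\varepsilon_L
\end{equation}
for $|h|\le1$ and $0\le\xi\le2$. To see this, take a large cube $\Lambda$. Resample the rods
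centered in $\Lambda$, together with the twins that have a needle centered within $2L$ of
$\Lambda$. These twins have activity at most $2\theta|\Lambda|+o(|\Lambda|)$, and no other
twin can meet these rods. The rods outside $\Lambda$ constrain only a boundary layer. So the
law of the rods in $\Lambda$ has density at most $e^{2\theta|\Lambda|+o(|\Lambda|)}$ with
respect to the Gibbs measure of rods alone in $\Lambda$. Jensen's inequality gives
\[
\E_\mu Y_{h,\xi}\le\log Z_\Lambda[Y_{h,\xi}]-\log Z_\Lambda[0]+2\theta|\Lambda|+o(|\Lambda|),
\]
and \eqref{ecomp} follows from \eqref{eons}.

\medskip
{\bf The directions of the rods.} Let $\mu$ satisfy \eqref{elarge}, and let
$\alpha,t\in(0,1]$. In \eqref{ecomp} choose
\[
\xi=tf_\mu,\qquad h=\alpha t\phi,\qquad\phi=\operatorname{sign}(\rho_\mu-\zeta f_\mu^2).
\]
Let $\rho$ be a maximizer for $p(h,\xi)$, and let $\rho_*\in\MM$ be within $\omega(t)$ of it.
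Then $f_{\rho_*}$ is within $\omega(t)$ of $f_\rho$, and $\OO(\rho)\le p(0,0)$. Dividing
\eqref{ecomp} by $t$, we obtain
\begin{equation}\label{elast}
\alpha\scal\phi{\rho_\mu-\rho_*}+\scal{f_\mu}{f_\mu-f_{\rho_*}}
\le2\omega(t)+2(\theta+\varepsilon_L)/t .
\end{equation}
Put $x=\|f_\mu-f_{\rho_*}\|$. Since $\|f_{\rho_*}\|^2\le M$, \eqref{elarge} gives
\[
2\scal{f_\mu}{f_\mu-f_{\rho_*}}=x^2+\|f_\mu\|^2-\|f_{\rho_*}\|^2\ge x^2-3\varepsilon_L/\theta .
\]
Since $\rho_*=\zeta f_{\rho_*}^2$, we have $\|\zeta f_\mu^2-\rho_*\|_1\le2\zeta x$, and hence
\[
\scal\phi{\rho_\mu-\rho_*}\ge\|\rho_\mu-\rho_*\|_1-4\zeta x .
\]
Insert these two bounds in \eqref{elast} and use $4\alpha\zeta x-x^2/2\le8\alpha^2\zeta^2$:
\[
\|\rho_\mu-\rho_*\|_1\le8\alpha\zeta^2+\frac1\alpha\Bigl[2\omega(t)
+\frac{2(\theta+\varepsilon_L)}t+\frac{3\varepsilon_L}{2\theta}\Bigr].
\]
The right side is at most $\delta$ if we choose $\alpha$, $t$, $\theta$ and $1/L$ small, in
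this order. This proves \eqref{eclose}.

If the compact set $\MM$ contains no constant, it has a positive $L^1$ distance from the
constants. For smaller $\delta$, the function $\rho_\mu$ is not constant. Its orbit under
$SO(3)$ is then a connected subset of $L^1$ with more than one point, so it is uncountable.

If $\MM=\{\rho_*\}$, apply \eqref{ecomp} to any $\mu$, with $\xi=0$ and
$h=t\operatorname{sign}(\rho_\mu-\rho_*)$. This gives
$\|\rho_\mu-\rho_*\|_1\le\omega(t)+2(\theta+\varepsilon_L)/t\le\delta$.\qed

\section{Convex particles}\label{s8}

We prove Theorem \ref{t2} by adding the species one at a time. Each new species is so long
that all the earlier ones count as short in Lemma \ref{l2}.

\medskip
{\bf The excluded region.} For two rectangles it is a parallelepiped of volume
\[
\Sigma(F,F')=|\det(Fe_1,Fe_2,F'e_1,F'e_2)|\le1,
\]
whatever their species. Its Fourier transform is $\Sigma(F,F')$ times one factor
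\[
\sinc(L_j\,k\cdot Fe_1/2)\,\sinc(L_j^{-1}k\cdot Fe_2/2)
\]
for each rectangle. Fix $L_0,\dots,L_{j-1}$, and let $L=L_j\to\infty$, with $u=Fe_1$. Apart
from the factors $\sinc(Lk\cdot u/2)$, every factor is $1+O(\min(1,|k|))$, uniformly in $L$.
The norm of $\sinc(Lk\cdot u/2)$ in $L^2(dF)$ is at most $C(1+L|k|)^{-1/2}$. So the norm in
\eqref{ehyp} is $O(L^{-1/2})$, and Lemma \ref{l2} applies.

For a bounded function $h\ge0$ on $SO(4)$, let $P_j(h)$ be the pressure of the species
$0,\dots,j$ with activities $z_ie^{-h}$. For $t\ge0$, put
\[
p_j(t)=\sup_{0\le g\le1}\bigl[P_j(t\Sigma g)+tH_1(g)\bigr],\qquad
m_j=\frac{p_j(z_{j+1})-p_j(0)}{z_{j+1}} .
\]
The function $p_j$ is convex, being a supremum of convex functions. One can think of $m_j$ as
the free volume of an infinitely long rectangle. We show that it stays bounded below.

\medskip
{\bf The first species.} Let $\rho_*$ maximize
$H_\zeta(\rho)-\frac12\scal\rho{\Sigma\rho}$, and let $p_*$ be the maximum. Let $V$ be the ball
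of radius $\alpha$ about the identity in $SO(4)$. Its measure is of order $\alpha^6$, and
$\Sigma\le C\alpha^2$ on $V\times V$. The trial function $\zeta1_V$, with $\alpha$ a small
multiple of $\zeta^{-1/8}$, shows that $p_*\ge c\zeta^{1/4}$.

The Euler--Lagrange equation $\rho_*=\zeta e^{-\Sigma\rho_*}$ gives
$p_*\le\|\rho_*\|_1+\frac12\|\rho_*\|_1^2$. So $\|\rho_*\|_1\ge3$ for large $\zeta$. For
$g=e^{-\Sigma\rho_*}$ we then have
\[
H_1(g)-\scal{\Sigma g}{\rho_*}=\|g\|_1\ge3/\zeta .
\]
By Lemma \ref{l2}, as $L_0\to\infty$ we have $P_0(0)\to p_*$ and
$P_0(h)\ge p_*-\scal h{\rho_*}-o(1)$. So we can fix $L_0$ such that
\begin{equation}\label{estart}
m_0\ge2/\zeta,\qquad P_0(0)\ge c\zeta^{1/4}-1 .
\end{equation}

\medskip
{\bf The induction.} Suppose that $L_0,\dots,L_j$ are fixed, and write $z=z_{j+1}$. In
\eqref{evar} put $\eta=zg$ with $0\le g\le1$. Then
$H_{ze^{-h}}(\eta)=zH_1(g)-z\scal hg$ and $0\le\scal\eta{\Sigma\eta}\le z^2$. So we can choose
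$L_{j+1}$ such that
\[
\Bigl|P_{j+1}(h)-\sup_{0\le g\le1}\bigl[P_j(h+z\Sigma g)+zH_1(g)\bigr]\Bigr|\le2z^2
\qquad\text{for all }0\le h\le z .
\]
Taking $h=0$ gives $p_{j+1}(0)\le p_j(z)+2z^2$. Taking $h=t\Sigma g$, and the same $g$ in the
supremum, gives $p_{j+1}(t)\ge p_j(z+t)-2z^2$ for $t\le z$. With $t=z_{j+2}=z/2$, the
convexity of $p_j$ yields
\[
m_{j+1}\ge\frac{p_j(z+t)-p_j(z)-4z^2}t\ge m_j-8z_{j+1}.
\]
Since $8\sum_{j\ge1}z_j=1/(2\zeta)$, we have $m_j\ge3/(2\zeta)$ for all $j$.

By the finite volume form of \eqref{elip}, the full gas has a pressure $P(h)$ on tori, and
$P_j\to P$ uniformly in $h\ge0$. By convexity, $p_j(t)\ge p_j(0)+tm_j$ once $z_{j+1}\le t$.
Letting $j\to\infty$, we find for each $t>0$ a function $0\le g_t\le1$ with
\begin{equation}\label{ekink}
P(h_t)+tH_1(g_t)\ge P(0)+t/\zeta,\qquad h_t=t\Sigma g_t .
\end{equation}

\medskip
{\bf The Gibbs measure.} Let $\mu_t$ be a limit of Gibbs measures on tori with activities
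$z_je^{-h_t}$. Let $\rho_t(F)$ be its density of rectangles, summed over the species. The
convexity of $\log Z_\Lambda$ in $h$ gives
\[
P(h)\ge P(h_t)-\scal{h-h_t}{\rho_t}\qquad\text{for all bounded }h\ge0 .
\]
We use this twice. With $h=0$ and \eqref{ekink}, it gives
\begin{equation}\label{efree}
\frac1\zeta\le H_1(g_t)-\scal{g_t}{\Sigma\rho_t}\le\int e^{-\Sigma\rho_t}\,dF .
\end{equation}
For the constant $h=\log2\zeta$ the total activity is at most one, so $P(h)\le1$ and
\begin{equation}\label{edense}
\|\rho_t\|_1\ge\bigl(P(h_t)-1\bigr)/\log2\zeta .
\end{equation}
Now let $t\to0$. By (G1), a subsequence of $\mu_t$ converges to a translation invariant Gibbs
measure $\mu$ of the original gas, and $\rho_t$ converges weakly to its density $\rho$. The
kernel $\Sigma$ is continuous, so \eqref{efree} passes to the limit. Also
$P(h_t)\to P(0)\ge P_0(0)$. With \eqref{estart} and \eqref{edense} we get
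\[
\int e^{-\Sigma\rho}\,dF\ge\frac1\zeta,\qquad
\|\rho\|_1\ge\frac{c\zeta^{1/4}-2}{\log2\zeta}.
\]
The kernel $\Sigma$ depends only on the planes of the two rectangles. If the planes were
uniformly distributed under $\mu$, then $\Sigma\rho$ would be the constant
$\|\rho\|_1\iint\Sigma$, and $\iint\Sigma>0$. For large $\zeta$ this is incompatible with the
two bounds. So the distribution of the planes is not uniform. As before, its orbit under the
connected group $SO(4)$ is uncountable.\qed

\end{document}
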